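\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem*{problem}{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{setting}[thm]{General Setting}
\newtheorem{ex}[thm]{Example}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\ft}{\mathfrak t}
\newcommand{\cH}{\mathcal H}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Alb}{Alb}
\DeclareMathOperator{\divi}{div}

\title{Structure of Sasakian manifolds with nef anticanonical class:\\ the irregular case}
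\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract:}
We describe the compact Sasakian manifolds whose basic first Chern class is nef, with no assumption on the Reeb orbits. Our results are the following.
\begin{itemize}
\item If the Reeb flow is not periodic, then the class is automatically big and smoothly semipositive. The cone singularity is of klt type, the fundamental group is finite, and the manifold is a Seifert bundle over a weak Fano orbifold.
\item In every case the Albanese map is a smooth fibre bundle with connected fibres. The same holds for compact Vaisman manifolds with nef anticanonical bundle.
\end{itemize}
This settles the Sasakian form of the Demailly--Peternell--Schneider structure problem. For periodic Reeb flows the answer follows from the theorems of Wang and Matsumura--Wang on klt pairs. For the other flows there is no quotient variety to which those theorems could be applied.

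\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

All manifolds below are connected, and all varieties are complex. A compact K\"ahler manifold of nonnegative Ricci curvature is built from a Ricci-flat piece and a rationally connected piece. Demailly, Peternell and Schneider \cite{DPS93,DPS96} proposed that this picture should survive when the anticanonical class is only nef, and in particular that the Albanese map should remain a submersion. This was proved for projective manifolds by Cao and Cao--H\"oring \cite{Cao19,CH19}, for projective klt pairs by Wang and Matsumura--Wang \cite{Wan22,MW25}, and for compact K\"ahler manifolds by Matsumura--Wang--Wu--Zhang \cite{MWWZ25}.

Sasakian manifolds are the odd-dimensional counterparts of polarized K\"ahler manifolds. A compact Sasakian manifold $M$ has a contact form $\eta$, a Reeb field $\xi$, and a K\"ahler structure transverse to $\xi$. The part of the anticanonical class is played by the basic first Chern class $c_1^B(M)$, which is called \emph{nef} if it is a limit of transverse K\"ahler classes. The question of Demailly--Peternell--Schneider then takes the following form.

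\begin{problem}
Describe the compact Sasakian manifolds with nef basic first Chern class. Do they decompose into a Calabi--Yau part and a rationally connected part? Is their Albanese map a submersion?
\end{problem}

If the flow of $\xi$ is periodic, $M$ is called \emph{quasi-regular}. Its orbit space is then a projective orbifold with nef anticanonical class, so \cite{Wan22,MW25} apply. Otherwise $M$ is called \emph{irregular}. In this case the closure $T$ of the flow is a torus of dimension at least two, and the orbit space is not Hausdorff. The usual remedy is to replace $\xi$ by a nearby rational element of the Lie algebra $\ft$ of $T$. Strict positivity survives this perturbation, but nefness is a closed condition, and perturbing a Reeb field can destroy it (Example \ref{ex:psef}). We know of no earlier treatment of the irregular nef case.

We show that this case is much more rigid than the K\"ahler one: there is no Calabi--Yau part, and the class cannot even have volume zero. Let $\bar Y$ denote the K\"ahler cone over $M$ with its vertex added. It is a normal affine variety.

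\begin{mainthm}\label{thm:A}
Let $M$ be a compact irregular Sasakian manifold of dimension $2n+1$ such that $c_1^B(M)$ is nef. Then:
\begin{itemize}
\item[\rm(a)] $c_1^B(M)$ is big, that is, $\int_M c_1^B(M)^n\wedge\eta>0$.
\item[\rm(b)] There is an effective $\QQ$-divisor $B$ such that $(\bar Y,B)$ is klt. The group $\pi_1(M)$ is finite.
\item[\rm(c)] $c_1^B(M)$ contains a smooth semipositive basic form which is transversely positive on a dense open set. Consequently $M$ has a Sasakian structure of nonnegative transverse Ricci curvature, with the same Reeb field and transverse complex structure.
\item[\rm(d)] Statement {\rm(c)} remains true for every Reeb field $\xi'\in\ft$ close enough to $\xi$. If $\xi'$ is rational, its orbit space is a rationally connected projective orbifold $(X,\Delta)$ with $-(K_X+\Delta)$ nef and big.
\end{itemize}
\end{mainthm}

Together with the known results on klt pairs, recalled in \S\ref{ss:pairs}, this answers the Problem.

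\begin{mainthm}\label{thm:B}
Let $M$ be a compact Sasakian manifold such that $c_1^B(M)$ is nef. Then:
\begin{itemize}
\item[\rm(a)] The field $\xi$ is a limit of periodic Reeb fields whose orbit spaces $(X,\Delta)$ have $-(K_X+\Delta)$ nef. A finite quasi-\'etale cover of $X$ has a locally constant fibration, with rationally connected fibres, onto a klt variety $Z$ with $K_Z\equiv0$. If $M$ is irregular, $Z$ is a point.
\item[\rm(b)] The Albanese map of $M$ is a smooth fibre bundle with connected fibres.
\item[\rm(c)] Either $\pi_1(M)$ is virtually abelian, or a finite cover of $M$ is a circle bundle over an abelian variety.
\end{itemize}
\end{mainthm}

We also obtain the statement on the Albanese map for a class of non-K\"ahler complex manifolds.

\begin{maincor}\label{cor:C}
The Albanese map of a compact Vaisman manifold with nef anticanonical bundle is a surjective submersion with connected fibres.
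\end{maincor}

Two earlier results are close in spirit to Theorem \ref{thm:A}. The first is the classical fact that a Sasakian manifold with $c_1^B(M)=0$ is quasi-regular \cite[\S8.1]{BG08}. Part (a) extends it from the zero class to all nef classes of volume zero. The second is the theorem of He--Sun \cite{HS15} that a simply connected irregular Sasakian manifold with nonnegative transverse bisectional curvature is a weighted sphere; see also \cite{BHLT18} on reducibility and \cite{Li26} on Vaisman manifolds. Both use a metric whose curvature has a sign, which nefness does not supply. In our argument such a metric appears only at the end.

The proof of Theorem \ref{thm:A} goes as follows.
\begin{itemize}
\item We divide the cone by the whole complexified torus. Nefness gives a polarized projective quotient for each general rational level $w$ in the half-space $\la w,\xi\ra>0$. The quotient depends only on the chamber containing $w$, as in the variation of GIT of Thaddeus and Dolgachev--Hu \cite{Tha96,DoHu98}.
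\item For chambers adjacent to the origin, the anticanonical class $\kappa$ of the quotient is nef. It becomes effective after a twist by any small general rational $w$ in the half-space. The special role of the origin goes back to Futaki's theorem on reductions of Fano manifolds \cite{Fut87}; for torus quotients under a semipositivity assumption, see \cite{Ope26}.
\item If $\kappa$ is not big, it has degree zero on a \emph{rational} movable curve class. Degrees on this class define a rational linear form which is nonnegative on the half-space. The form must then be proportional to $\xi$, so $M$ is quasi-regular.
\item In the irregular case the Duistermaat--Heckman formula transfers the bigness of $\kappa$ to $c_1^B(M)$. The cone is then of klt type, and finite generation of its anticanonical ring produces the semipositive metric.
\end{itemize}

Notation and quoted results are gathered in \S\ref{s:prelim}. The quotients are constructed in \S\ref{s:quot}, which ends with the rationality argument. Theorem \ref{thm:A} is proved in \S\ref{s:irreg}, and Theorem \ref{thm:B} and Corollary \ref{cor:C} in \S\ref{s:alb}. The examples of \S\ref{s:ex} show that Theorem \ref{thm:A} is sharp.

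\section{Preliminary results}\label{s:prelim}

\subsection{The cone and its torus}

We refer to \cite{BG08} for Sasakian geometry. Let $M$ be a compact Sasakian manifold of dimension $2n+1\geqslant3$. Its cone $Y=M\times\RR_{>0}$ is a K\"ahler manifold of dimension $n+1$, with complex structure $J$ and radius $r$. We identify $M$ with $\{r=1\}$. The Reeb field is $\xi=J(r\partial_r)$. Put $d^c=\frac{i}{2\pi}(\bar\partial-\partial)$ and
\[
\theta:=d^c\log r=\eta/2\pi,\qquad \omega:=dd^c\log r.
\]
A form on $Y$ is \emph{basic} if it is killed by contraction and by Lie derivative along $\xi$ and $J\xi$. A basic real $(1,1)$-form is \emph{transversely positive} if it is semipositive with kernel spanned by $\xi$ and $J\xi$. For example, $\omega$ is transversely positive.

Let $T$ be the closure of the Reeb flow in the isometry group of $M$. It is a compact torus, of dimension $k$ say, acting effectively on $Y$ by holomorphic isometries which preserve $r$. The manifold $M$ is quasi-regular exactly when $k=1$. Let $\Lambda\subset\ft^*$ be the character lattice, normalized by $\chi^\lambda(\exp\zeta)=e^{i\la\lambda,\zeta\ra}$. Rationality in $\ft$ and in $\ft^*$ refers to $\Lambda$. Since the Reeb flow is dense in $T$,
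\begin{equation}\label{eq:irr}
\la\lambda,\xi\ra\neq0\qquad\text{for all }\lambda\in\Lambda\setminus\{0\}.
\end{equation}

For $\zeta\in\ft$, the vector field $-J\zeta$ commutes with dilations and is therefore complete. Hence the complexification $\TT$ of $T$ acts holomorphically on $Y$. We write $a_\zeta\in\TT$ for the time-one flow of $-J\zeta$. Then $\chi^\lambda(a_\zeta)=e^{\la\lambda,\zeta\ra}$, and $a_{t\xi}$ is the dilation by $e^t$. The completed cone $\bar Y=Y\cup\{o\}$ is a normal affine variety on which $\TT$ acts algebraically \cite{vC11,CS18}.

Let $\hat Y$ be the complement of the zero section in the total space of $K_Y$, with the induced action of $\TT$. We write $\hat y$ for a point of $\hat Y$ above $y\in Y$. A section of $-mK_Y$ is the same as a holomorphic function $s$ on $\hat Y$ which is homogeneous of degree $m$ on the fibres. We say that $s$ has \emph{weight} $\lambda\in\Lambda$ if $s(g\hat y)=\chi^\lambda(g)s(\hat y)$ for all $g\in\TT$. Such sections are algebraic.

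\subsection{Basic weights and nefness}

\begin{defn}
A \emph{basic weight} is a smooth function $\phi:\hat Y\to\RR$ which is invariant under $T$ and under the dilations $a_{t\xi}$, and satisfies $\phi(c\hat y)=\phi(\hat y)+\log|c|$ for $c\in\CC^*$.
\end{defn}

A basic weight is an invariant Hermitian metric on $-K_Y$. Its curvature $\rho_\phi:=dd^c\phi$ is a closed basic form on $Y$. For example, $\phi_0=\log|\cdot|+(n+1)\log r$ is a basic weight, where $|\cdot|$ is the norm of the cone metric, and $2\pi\rho_{\phi_0}$ is the transverse Ricci form. Two basic weights differ by a basic function, which is bounded. By the basic $\partial\bar\partial$-lemma \cite{ElK90}, the forms $\rho_\phi$ are exactly the real basic $(1,1)$-forms in $c_1^B(M)$. Nefness can therefore be stated as follows.

\begin{defn}
The class $c_1^B(M)$ is \emph{nef} if for every $\epsilon>0$ there is a basic weight $\phi$ such that $\rho_\phi+\epsilon\omega$ is transversely positive. We then call $(\epsilon,\phi)$ an \emph{admissible pair}.
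\end{defn}

Orient $M$ by $\theta\wedge\omega^n$. By Stokes' theorem, the polynomial
\begin{equation}\label{eq:v}
v(\tau):=\int_M(\rho_\phi+\tau\omega)^n\wedge\theta
\end{equation}
does not depend on $\phi$. Theorem \ref{thm:A}(a) says that $v(0)>0$.

Define $\mu,\sigma_\phi:Y\to\ft^*$ by
\[
\la\mu(y),\zeta\ra=\frac{d}{dt}\Big|_{t=0}\log r(a_{t\zeta}y),\qquad
\la\sigma_\phi(y),\zeta\ra=\frac{d}{dt}\Big|_{t=0}\phi(a_{t\zeta}\hat y).
\]
Both maps are invariant under $T$ and under dilations. They satisfy $\la\mu,\xi\ra=1$ and $\la\sigma_\phi,\xi\ra=0$.

Let $\ft_y$ be the Lie algebra of the stabilizer of $y$ in $T$, and let $\beta_{y,0},\dots,\beta_{y,n}\in\ft_y^*$ be its weights on $T_yY$. For $\zeta\in\ft_y$, the map $a_{t\zeta}$ fixes $y$ and acts on $T_yY$ with eigenvalues $e^{t\beta_{y,j}(\zeta)}$. Thus, whatever $\phi$ is,
\begin{equation}\label{eq:stab}
\mu(y)|_{\ft_y}=0,\qquad \sigma_\phi(y)|_{\ft_y}=-\sum_j\beta_{y,j}.
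\end{equation}
As $M$ is compact, only finitely many data $(\ft_y,\{\beta_{y,j}\})$ occur. As the action is effective and isometric, the $\beta_{y,j}$ span $\ft_y^*$.

\subsection{Perturbation of the Reeb field}\label{ss:pert}

If $\xi'\in\ft$ is close to $\xi$, then $\la\mu,\xi'\ra$ is bounded below by a positive constant. Each orbit of $a_{t\xi'}$ therefore crosses $M$ exactly once, and does so transversally. Given a basic weight $\phi$, set
\[
r_{\xi'}(a_{t\xi'}p):=e^t,\qquad \phi_{\xi'}(a_{t\xi'}\hat p):=\phi(\hat p)\qquad(p\in M,\ t\in\RR).
\]
These functions are $T$-invariant and depend smoothly on $\xi'$. The forms $\omega_{\xi'}=dd^c\log r_{\xi'}$ and $dd^c\phi_{\xi'}$ are basic for $\xi'$. By continuity $\omega_{\xi'}$ is transversely positive for $\xi'$ near $\xi$, so $r_{\xi'}$ defines a Sasakian structure with Reeb field $\xi'$. The construction works equally well in any compact torus of automorphisms containing $T$.

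Suppose that $\xi'$ is rational. It generates a subgroup $\CC^*\subset\TT$ acting properly on $Y$, and $X_{\xi'}:=Y/\CC^*$ is a compact orbifold. Denote its branch divisor by $\Delta_{\xi'}$ and put $\kappa_{\xi'}:=-(K_{X_{\xi'}}+\Delta_{\xi'})$. Say that a section $s$ has \emph{$\xi'$-weight} $b$ if $s(a_{t\xi'}\hat y)=e^{tb}s(\hat y)$. There is a $\QQ$-line bundle $P_{\xi'}$ on $X_{\xi'}$ such that, for $c\in\QQ$ and $m$ sufficiently divisible,
\begin{equation}\label{eq:sections}
H^0\big(X_{\xi'},m(\kappa_{\xi'}+cP_{\xi'})\big)=\{s\in H^0(Y,-mK_Y)\ \text{of $\xi'$-weight } mc\}.
\end{equation}
The formula $|s|\,e^{-m(\phi_{\xi'}+c\log r_{\xi'})}$ defines a metric on $\kappa_{\xi'}+cP_{\xi'}$, with curvature $dd^c\phi_{\xi'}+c\,\omega_{\xi'}$. Intersection numbers on $X_{\xi'}$ are obtained by integrating products of these forms against $d^c\log r_{\xi'}$ over $M$, up to one positive factor depending only on $\xi'$.

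\begin{lem}\label{lem:ample}
Suppose that $c_1^B(M)$ is nef, and let $\epsilon\in\QQ_{>0}$. Then $P_{\xi'}$ and $\kappa_{\xi'}+\epsilon P_{\xi'}$ are ample for all rational $\xi'$ in a neighbourhood of $\xi$, which may depend on $\epsilon$.
\end{lem}

\begin{proof}
Choose an admissible pair $(\epsilon,\phi)$. By compactness of $M$, the forms $\omega_{\xi'}$ and $dd^c\phi_{\xi'}+\epsilon\omega_{\xi'}$ are transversely positive for $\xi'$ near $\xi$. Apply the Kodaira--Baily embedding theorem \cite{Bai57}.
\end{proof}

\subsection{Hamiltonian torus actions}

We use the following standard facts. For the first see \cite[Theorem 4.3]{LMTW98}, and for the second see \cite{DH82}.

\begin{thm}\label{thm:ham}
Let a $k$-dimensional compact torus $T$ act effectively on a connected symplectic manifold $(Y,\Omega)$ of real dimension $2(d+k)$, with moment map $\Phi$. Suppose that $\Phi$ is proper as a map to a convex open subset of $\ft^*$. Then:
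\begin{itemize}
\item[\rm(a)] The image of $\Phi$ is convex and its fibres are connected.
\item[\rm(b)] Over the regular values, $\Phi_*(\Omega^{d+k})=c_0V(w)\,dw$. Here $V(w)=\int_{\Phi^{-1}(w)/T}\Omega_w^d$, the form $\Omega_w$ is the reduced symplectic form, and $c_0>0$ depends only on $d$, $k$ and the normalizations.
\end{itemize}
\end{thm}

\subsection{Klt pairs with nef anticanonical class}\label{ss:pairs}

The next theorem is needed only in \S\ref{s:alb}. A fibration $(X,\Delta)\to Z$ is \emph{locally constant} if it is the quotient of $\tilde Z\times(F,\Delta_F)$ by a diagonal action of $\pi_1(Z)$, where $\tilde Z$ is the universal cover of $Z$.

\begin{thm}\label{thm:pairs}
Let $(X,\Delta)$ be a projective klt pair with $-(K_X+\Delta)$ nef.
\begin{itemize}
\item[\rm(a)] The Albanese map $(X,\Delta)\to\Alb_X$ is a locally constant fibration.
\item[\rm(b)] A finite quasi-\'etale cover of $X$ has a locally constant fibration, with rationally connected fibres, onto a projective klt variety $Z$ with $K_Z\equiv0$.
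\item[\rm(c)] The orbifold fundamental group of $(X_{\rm reg},\Delta)$ is virtually abelian.
\end{itemize}
\end{thm}

Part (a) is \cite[Theorem A]{Wan22}, extended to keep track of $\Delta$ in \cite{MW25}. Part (b) is the main theorem of \cite{MW25}. Part (c) is due to Braun and Figueroa, who build on \cite{FGSW26}; see the account in \cite[\S1.3]{FS26}. It is used only for Theorem \ref{thm:B}(c).

\section{Quotients by the full torus}\label{s:quot}

\begin{setting}\label{setting}
Let $M$ be a compact Sasakian manifold with $c_1^B(M)$ nef. Put $d:=n+1-k$, fix a Euclidean norm on $\ft$, and set
\[
\cH_\epsilon:=\{w\in\ft^*:\la w,\xi\ra>\epsilon\},\qquad \cH:=\cH_0.
\]
For each $y$ with $\ft_y\neq0$, the equation $w|_{\ft_y}=-\sum_j\beta_{y,j}$ defines a proper affine subspace of $\ft^*$. There are finitely many such subspaces. Choose an affine hyperplane containing each of them, and call these hyperplanes the \emph{walls}. The \emph{chambers} are the connected components of the complement of the walls in $\cH$. They are convex, open and finite in number.

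To an admissible pair $(\epsilon,\phi)$ we attach
\begin{gather}
\Psi:=\phi+\epsilon\log r+\tfrac12r^2,\qquad \Phi:=\sigma_\phi+(\epsilon+r^2)\mu,\notag\\
\Omega:=dd^c\Psi=\rho_\phi+(\epsilon+r^2)\omega+d(r^2)\wedge\theta.\label{eq:Omega}
\end{gather}
\end{setting}

The form $\Omega$ is a $T$-invariant K\"ahler form on $Y$. For $\zeta\in\ft$ we have $2\pi\,d^c\Psi(\zeta)=\la\Phi,\zeta\ra$, hence $d\la\Phi,\zeta\ra=-2\pi\,\iota_\zeta\Omega$. So $\Phi$ is a moment map, up to a fixed factor. Since $\la\Phi,\xi\ra=\epsilon+r^2$, the map $\Phi:Y\to\cH_\epsilon$ is proper. By \eqref{eq:stab}, $\ft_y=0$ whenever $\Phi(y)$ lies in a chamber. In particular, the points of the chambers are regular values.

\subsection{Construction of the quotients}

For $w\in\cH_\epsilon$ and $\hat y\in\hat Y$, consider the Kempf--Ness function and its infimum:
\[
F_{\hat y,w}(\zeta):=\Psi(a_\zeta\hat y)-\la w,\zeta\ra\quad(\zeta\in\ft),\qquad
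\psi_w(\hat y):=\inf_{\ft}F_{\hat y,w}\in[-\infty,\infty).
\]
The differential of $F_{\hat y,w}$ at $\zeta$ is $\Phi(a_\zeta y)-w$. Its second derivative in a direction $\zeta_1$ is $2\pi\,\Omega(\zeta_1,J\zeta_1)$, evaluated at $a_\zeta y$. So $F_{\hat y,w}$ is convex, and its Hessian is positive definite if $\ft_y=0$. Define the $\TT$-invariant set
\[
Y(w):=\{y\in Y:\psi_w(\hat y)>-\infty\}.
\]

\begin{lem}\label{lem:stable}
In the General Setting \ref{setting}:
\begin{itemize}
\item[\rm(a)] $Y(w)$ is the same for all admissible pairs $(\epsilon,\phi)$ with $\epsilon<\la w,\xi\ra$.
\item[\rm(b)] If $w$ lies in a chamber, then $Y(w)$ is open and equals $\TT\cdot\Phi^{-1}(w)$.
\item[\rm(c)] $Y(w)$ is the same set $Y_C$ for all $w$ in a given chamber $C$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Let $\tau=\la w,\xi\ra$. The substitution $u=t+\log r$ gives
\[
\inf_{t\in\RR}\big(\Psi(a_{t\xi}\hat y)-\tau t\big)=\phi(\hat y)+\tau\log r(y)+\inf_{u\in\RR}\big(\tfrac12e^{2u}-(\tau-\epsilon)u\big).
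\]
The last term is a finite constant, and $\phi-\phi_0$ is bounded. Hence $y\in Y(w)$ if and only if $(\phi_0+\tau\log r)(a_\zeta\hat y)-\la w,\zeta\ra$ is bounded below on $\ft$. This condition involves neither $\epsilon$ nor $\phi$.

(b) Let $U(w)$ be the set of $y$ such that $F_{\hat y,w}(\zeta)\to+\infty$ as $|\zeta|\to\infty$. A convex function has this property exactly when its minimum on some sphere exceeds its value at the centre. The property is therefore open in $(y,w)$. In particular $U(w)$ is open, and it is clearly $\TT$-invariant.

If $y\in U(w)$, then $F_{\hat y,w}$ attains its minimum, so $y\in Y(w)$ and $y\in\TT\cdot\Phi^{-1}(w)$. If $\Phi(z)=w$, then $\ft_z=0$, so $F_{\hat z,w}$ is strictly convex with a critical point, and $z\in U(w)$. Thus $U(w)=\TT\cdot\Phi^{-1}(w)\subset Y(w)$.

Conversely, let $y\in Y(w)$, and let $\zeta_j$ minimize $F_{\hat y,w}(\zeta)+|\zeta|^2/j$. Then $|\zeta_j|^2/j$ is bounded, so $|\Phi(a_{\zeta_j}y)-w|=2|\zeta_j|/j$ tends to $0$. By properness of $\Phi$, a subsequence of $a_{\zeta_j}y$ converges to a point of $\Phi^{-1}(w)\subset U(w)$. As $U(w)$ is open and invariant, $y\in U(w)$.

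(c) Fix $y$ and an admissible pair, and let $S=\{w\in C\cap\cH_\epsilon:y\in Y(w)\}$. This set is open, by the proof of (b). Suppose that $w_j\in S$ tends to $w\in C\cap\cH_\epsilon$. Write $w_j=\Phi(y_j)$ with $y_j\in\TT y$. A subsequence of $y_j$ converges to a point of $\Phi^{-1}(w)$, so $y\in Y(w)$ as before. Hence $S$ is open and closed in the convex set $C\cap\cH_\epsilon$. Since $\epsilon$ is arbitrarily small, (a) finishes the proof.
\end{proof}

Let $C$ be a chamber with $Y_C\neq\varnothing$, and let $w\in C\cap\cH_\epsilon$. For $y\in Y_C$, the function $F_{\hat y,w}$ has a unique minimum, which is nondegenerate. So $(\zeta,z)\mapsto a_\zeta z$ is a diffeomorphism $\ft\times\Phi^{-1}(w)\to Y_C$. It follows that $\TT$ acts properly on $Y_C$ with finite stabilizers, and that
\[
X_C:=Y_C/\TT\simeq\Phi^{-1}(w)/T
\]
is a compact complex orbifold of dimension $d$. It is connected by Theorem \ref{thm:ham}(a), and the reduced form $\Omega_w$ is K\"ahler \cite{Kir84}. By Lemma \ref{lem:stable}, the complex space $X_C$ depends only on $C$.

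For sufficiently divisible $(m,\lambda)\in\ZZ\times\Lambda$, the sections of $-mK_Y$ of weight $\lambda$ over invariant open subsets of $Y_C$ form a line bundle on $X_C$. These bundles depend additively on $(m,\lambda)$. We write their classes as
\[
m\kappa_C+L_C(\lambda)\in H^2(X_C,\QQ),
\]
and extend $L_C$ linearly to $\ft^*$.

\begin{prop}\label{prop:quot}
Let $C$ be a chamber with $Y_C\neq\varnothing$, and let $w\in C$ be rational.
\begin{itemize}
\item[\rm(a)] The class of $\Omega_w$ is $\kappa_C+L_C(w)$. In particular this class is ample, and $X_C$ is a normal projective variety.
\item[\rm(b)] For some $m>0$ there is a nonzero section of $-mK_Y$ of weight $mw$ defined on all of $Y$. Hence $\kappa_{C'}+L_{C'}(w)$ is the class of an effective $\QQ$-divisor for \emph{every} chamber $C'$ with $Y_{C'}\neq\varnothing$.
\end{itemize}
\end{prop}

\begin{proof}
(a) The function $\psi_w$ is smooth over $Y_C$. It is $T$-invariant and satisfies $\psi_w(a_\zeta\hat y)=\psi_w(\hat y)+\la w,\zeta\ra$. So $|s|e^{-m\psi_w}$ is a function on $X_C$ when $s$ has degree $m$ and weight $mw$. This defines a metric on $\kappa_C+L_C(w)$ with curvature $dd^c\psi_w$.

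We have $\psi_w\leqslant\Psi$, with equality above $\Phi^{-1}(w)$. Hence $d^c\psi_w=d^c\Psi$ at those points, and $dd^c\psi_w$ and $\Omega$ have the same pullback to $\Phi^{-1}(w)$. The curvature is therefore $\Omega_w$, and \cite{Bai57} gives ampleness.

(b) By (a), for some $m>0$ there is a nonzero section $s$ of degree $m$ and weight $mw$ over $Y_C$. Since $X_C$ is compact, $|s|\leqslant c\,e^{m\psi_w}$ for a constant $c$. The function $\psi_w$ is an infimum of continuous functions, so it is upper semicontinuous on $\hat Y$. It equals $-\infty$ above $Y\setminus Y_C$. The extension of $s$ by zero is thus continuous, and it is holomorphic wherever it does not vanish. By Rad\'o's theorem it is holomorphic on $\hat Y$. As $Y$ is connected, its restriction to the open set $Y_{C'}$ is nonzero.
\end{proof}

\subsection{The chambers adjacent to the origin}

The next lemma is where we use that the line bundle is $-K_Y$, with its natural action of $T$.

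\begin{lem}\label{lem:nonempty}
There is $\delta>0$ such that $Y(w)\neq\varnothing$ for every $w\in\cH$ with $|w|<\delta$.
\end{lem}

\begin{proof}
The weights $\beta_{y,j}$ span $\ft_y^*$, and there are finitely many possibilities for them. So there is $c>0$ with
\[
\sum_j|\beta_{y,j}(\zeta)|\geqslant c\,|\zeta|\qquad\text{for all }y\in Y,\ \zeta\in\ft_y.
\]

Let $w\in\cH$ be such that $Y(w)=\varnothing$, and put $\tau=\la w,\xi\ra$. Take an admissible pair with $\epsilon<\tau$. Then $w\notin\Phi(Y)$. By Theorem \ref{thm:ham}(a), the slice
\[
\Phi(Y)\cap\{\la\cdot,\xi\ra=\tau\}=\{\sigma_\phi(p)+\tau\mu(p):p\in M\}
\]
is compact and convex. We can separate $w$ from it inside the hyperplane $\{\la\cdot,\xi\ra=\tau\}$. This gives a unit vector $\zeta\in\ft$, orthogonal to $\xi$, with
\begin{equation}\label{eq:sep}
\la\sigma_\phi(p)+\tau\mu(p),\zeta\ra<\la w,\zeta\ra\qquad\text{for all }p\in M.
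\end{equation}

Let $b$ be the maximum of $\la\mu,\zeta\ra$, attained at $p\in M$, and put $\zeta'=\zeta-b\xi$. The function $h=r^2\la\mu,\zeta'\ra$ is nonpositive on $Y$ and vanishes at $p$. Its gradient for the cone metric is a positive constant multiple of $-J\zeta'$. Since $p$ is a maximum of $h$, we get $\zeta'\in\ft_p$, and the eigenvalues $\beta_{p,j}(\zeta')$ of the linearization of $-J\zeta'$ at $p$ are all nonpositive. By \eqref{eq:stab},
\[
\la\sigma_\phi(p),\zeta\ra=\la\sigma_\phi(p),\zeta'\ra=\sum_j|\beta_{p,j}(\zeta')|\geqslant c\,|\zeta'|\geqslant c.
\]
Now \eqref{eq:sep} and $\tau\leqslant|w||\xi|$ give $|w|>c/(1+|\xi|\max_M|\mu|)$. Take this number as $\delta$.
\end{proof}

Shrink $\delta$ so that every wall meeting the ball $\{|w|<\delta\}$ passes through $0$. Call a chamber \emph{central} if it meets this ball. If $C$ is central, then $Y_C\neq\varnothing$, and $tw\in C$ whenever $w\in C$, $|w|<\delta$ and $0<t\leqslant1$.

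\begin{prop}\label{prop:key}
Let $C$ be a central chamber. Then $\kappa_C$ is nef. If $M$ is irregular, then $\kappa_C^d>0$.
\end{prop}

\begin{proof}
Choose a rational $w_0\in C$ with $|w_0|<\delta$. By Proposition \ref{prop:quot}(a), the class $\kappa_C+tL_C(w_0)$ is ample for all rational $t\in(0,1]$. So $\kappa_C$ is nef. Put $A=\kappa_C+L_C(w_0)$.

Suppose that $\kappa_C^d=0$, so that in particular $d\geqslant1$. Let $e<d$ be the largest integer with $\kappa_C^e\cdot A^{d-e}>0$. The curve class $\alpha:=\kappa_C^e\cdot A^{d-e-1}$ is rational. It satisfies $\kappa_C\cdot\alpha=0$ and $A\cdot\alpha>0$. Being a product of nef classes, it has nonnegative degree on every effective divisor. Consider the linear form
\[
\ell(w):=L_C(w)\cdot\alpha=(\kappa_C+L_C(w))\cdot\alpha\qquad(w\in\ft^*).
\]
It takes rational values on $\Lambda$, and $\ell(w_0)>0$.

Let $w\in\cH$ be rational, off the walls, and of norm less than $\delta$. By Lemma \ref{lem:nonempty} and Proposition \ref{prop:quot}(b), the class $\kappa_C+L_C(w)$ is effective, so $\ell(w)\geqslant0$. Such points $w$ are dense in the half-ball $\cH\cap\{|w|<\delta\}$. By continuity and homogeneity, $\ell\geqslant0$ on the whole half-space $\cH$. It follows that $\ell=c\,\la\cdot,\xi\ra$ for some $c>0$. Thus $c\xi$ is rational and the Reeb flow is periodic.
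\end{proof}

\section{Irregular Sasakian manifolds}\label{s:irreg}

We keep the General Setting \ref{setting} and assume that $M$ is irregular. Theorem \ref{thm:A} is proved in four steps.

\paragraph{Step 1: Bigness of the basic first Chern class.}
Let $C$ be a central chamber. For any admissible pair, the reduced volume at $w\in C\cap\cH_\epsilon$ is
\[
V(w)=(\kappa_C+L_C(w))^d.
\]
This holds for rational $w$ by Proposition \ref{prop:quot}(a), and for all $w$ by continuity. By Proposition \ref{prop:key}, each of these finitely many polynomials is positive at $w=0$. So there are $c_1>0$ and $\delta_1\in(0,\delta)$, independent of the admissible pair, such that $V(w)\geqslant c_1$ for all $w\in\cH_\epsilon$ off the walls with $|w|<\delta_1$.

Use $\tau=\epsilon+r^2=\la\Phi,\xi\ra$ as the radial coordinate on $Y$. From \eqref{eq:Omega},
\[
\Omega^{n+1}=(n+1)(\rho_\phi+\tau\omega)^n\wedge d\tau\wedge\theta.
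\]
Integrate over $\{2\epsilon<\tau<3\epsilon\}$. With $v$ as in \eqref{eq:v}, Theorem \ref{thm:ham}(b) gives
\[
(n+1)\int_{2\epsilon}^{3\epsilon}v(\tau)\,d\tau\ \geqslant\ c_0c_1\operatorname{vol}\{w:|w|<\delta_1,\ 2\epsilon<\la w,\xi\ra<3\epsilon\}\ \geqslant\ c_2\,\epsilon
\]
for small $\epsilon$, where $c_2>0$ does not depend on $\epsilon$. Divide by $\epsilon$ and let $\epsilon\to0$. We obtain $v(0)>0$, which is (a).

\paragraph{Step 2: An anticanonical section of negative weight.}

\begin{lem}\label{lem:neg}
For some $m_0>0$ there is a nonzero section $s_0$ of $-m_0K_Y$ whose weight $\lambda_0$ satisfies $\la\lambda_0,\xi\ra<0$.
\end{lem}

\begin{proof}
Since $v(0)>0$, we can fix $\epsilon\in\QQ_{>0}$ with $v(\epsilon)>2\epsilon v'(\epsilon)$. Let $\xi'$ be rational and close to $\xi$. By Lemma \ref{lem:ample}, the classes $A_1=\kappa_{\xi'}+\epsilon P_{\xi'}$ and $A_2=2\epsilon P_{\xi'}$ are ample. Up to a common positive factor, $A_1^n$ and $nA_1^{n-1}\cdot A_2$ are integrals over $M$ which tend to $v(\epsilon)$ and $2\epsilon v'(\epsilon)$ as $\xi'\to\xi$. So $A_1^n>nA_1^{n-1}\cdot A_2$. By Siu's criterion \cite[Theorem 2.2.15]{Laz04}, the class $A_1-A_2=\kappa_{\xi'}-\epsilon P_{\xi'}$ is big.

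By \eqref{eq:sections}, for some $m_0>0$ the sections of $-m_0K_Y$ of $\xi'$-weight $-m_0\epsilon$ form a nonzero finite-dimensional representation of $T$. Let $s_0$ be an eigenvector, with weight $\lambda_0$. The function
\[
\frac1{m_0}\log|s_0|-\big((\phi_0)_{\xi'}-\epsilon\log r_{\xi'}\big)
\]
on $Y$ is invariant under $a_{t\xi'}$, so it attains its maximum at a point $p\in M$. Differentiate it at $p$ along the flows $a_{t\zeta}$. This expresses $\lambda_0/m_0$ through the first derivatives of $(\phi_0)_{\xi'}$ and $\log r_{\xi'}$ at $p$. Hence $|\lambda_0|/m_0\leqslant R$, where $R$ is independent of $\xi'$ near $\xi$. Finally,
\[
\la\lambda_0,\xi\ra/m_0\leqslant-\epsilon+R\,|\xi-\xi'|,
\]
which is negative when $\xi'$ is close enough to $\xi$.
\end{proof}

\paragraph{Step 3: The cone is of klt type.}
Write $\la\lambda_0,\xi\ra/m_0=-2b$ with $b>0$, and put $D_0=\frac1{m_0}\divi s_0$. This divisor is invariant under dilations and $M$ is compact. So $(Y,tD_0)$ is klt for some rational $t\in(0,1)$.

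Fix a rational $\epsilon\in(0,tb)$. Then choose a rational $\xi'$ so close to $\xi$ that $\la\lambda_0,\xi'\ra/m_0<-b$ and $\kappa_{\xi'}+\epsilon P_{\xi'}$ is ample. For sufficiently divisible $m_1$, the sections of $-m_1K_Y$ of $\xi'$-weight $m_1\epsilon$ have no common zero on $Y$. Let $s_1$ be a general one. By Bertini's theorem, $(Y,B)$ is klt for
\[
B:=tD_0+\frac{1-t}{m_1}\divi s_1.
\]

For a suitable $N$ we have $NB=\divi s$, where $s\in H^0(Y,-NK_Y)$ is a product of powers of $s_0$ and $s_1$. Its $\xi'$-weight is $N\gamma$ with
\[
\gamma<-tb+(1-t)\epsilon<0.
\]
Write $B$ also for its closure in $\bar Y$. The vertex has codimension at least two, so $1/s$ generates $\mathcal O_{\bar Y}(N(K_{\bar Y}+B))$. The pair $(\bar Y,B)$ is therefore klt if and only if the measure $|s|^{-2/N}$ has locally finite mass on $\bar Y$ \cite[\S6]{EGZ09}.

This measure is locally finite on $Y$, and pullback by $a_{u\xi'}$ multiplies it by $e^{-2u\gamma}$. The shell $\{e^{-j-1}\leqslant r_{\xi'}\leqslant e^{-j}\}$ thus has mass $c\,e^{2j\gamma}$ for a constant $c$. These masses are summable over $j\geqslant0$, so $(\bar Y,B)$ is klt.

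Braun \cite{Bra21} proved that the fundamental group of the smooth locus of a small neighbourhood of a klt singularity is finite. At the vertex this group is $\pi_1(M)$. This proves (b).

\paragraph{Step 4: Semipositivity and openness.}

\begin{lem}\label{lem:free}
For every $y\in Y$ there is a section of some $-mK_Y$, $m>0$, which does not vanish at $y$ and has a weight $\lambda$ with $\la\lambda,\xi\ra\leqslant0$. Finitely many such sections suffice for all $y$.
\end{lem}

\begin{proof}
On a variety underlying a klt pair, the algebra $\bigoplus_{m\geqslant0}\mathcal O(mD)$ is finitely generated for every Weil divisor $D$. This is a consequence of \cite{BCHM10}; see \cite[Exercise 90]{Kol08}. By Step 3, the algebra of algebraic sections $\bigoplus_{m\geqslant0}H^0(\bar Y,-mK_{\bar Y})$ is therefore generated over $\CC$ by finitely many nonconstant elements $f_i$, of degrees $e_i\geqslant0$ and weights $\nu_i$. If $e_i=0$, then $\la\nu_i,\xi\ra>0$, since $f_i$ is a nonconstant homogeneous function which is continuous at the vertex.

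Fix $y$, and suppose that $\la\nu_i,\xi\ra>0$ for every $i$ with $f_i(y)\neq0$. Choose $\epsilon\in\QQ_{>0}$ such that $\la\nu_i,\xi\ra>\epsilon e_i$ for these $i$. Then choose a rational $\xi'$ for which the same inequalities hold and $\kappa_{\xi'}+\epsilon P_{\xi'}$ is ample. By ampleness, some section of degree $m>0$ and $\xi'$-weight $m\epsilon$ does not vanish at $y$. It is a linear combination of monomials in the $f_i$ of the same degree and $\xi'$-weight, and one of these monomials does not vanish at $y$. But such a monomial has $\xi'$-weight greater than $m\epsilon$, a contradiction.

So some generator with $f_i(y)\neq0$ has $\la\nu_i,\xi\ra\leqslant0$, and its degree is positive.
\end{proof}

Take $s_0$ and the sections given by Lemma \ref{lem:free}, and raise them to powers of a common degree $m$. We obtain sections $g_0,\dots,g_q$ of $-mK_Y$ without common zero. Their weights $\gamma_0,\dots,\gamma_q$ satisfy $\la\gamma_j,\xi\ra\leqslant0$ for all $j$, and $\la\gamma_0,\xi\ra<0$. By \eqref{eq:irr}, either $\gamma_j=0$ or $\la\gamma_j,\xi\ra<0$. The same inequalities therefore hold for every $\xi'\in\ft$ near $\xi$. For such $\xi'$, including $\xi$ itself, define
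\begin{equation}\label{eq:metric}
\phi':=\frac1{2m}\log\sum_{j=0}^q|g_j|^2\,r_{\xi'}^{-2\la\gamma_j,\xi'\ra}.
\end{equation}
This is a basic weight for the Reeb field $\xi'$. Let $p_j$ be the ratio of the $j$-th term to the whole sum. We have the usual inequality $dd^c\log\sum e^{u_j}\geqslant\sum p_j\,dd^cu_j$. Apply it where no $g_j$ vanishes, and extend the result by continuity. This gives
\[
dd^c\phi'\ \geqslant\ -\frac1m\sum_jp_j\la\gamma_j,\xi'\ra\,\omega_{\xi'}\ \geqslant\ \frac{p_0}{m}\,|\la\gamma_0,\xi'\ra|\,\omega_{\xi'}.
\]
So $dd^c\phi'$ is semipositive, and it is transversely positive where $g_0\neq0$.

By the transverse Calabi--Yau theorem \cite{ElK90}, every real basic $(1,1)$-form in $2\pi c_1^B$ is the transverse Ricci form of a Sasakian structure with the same Reeb field and transverse complex structure. This proves (c) and the first sentence of (d).

If $\xi'$ is rational, then $dd^c\phi'$ represents $\kappa_{\xi'}$, which is therefore nef and big. The pair $(X_{\xi'},\Delta_{\xi'})$ is klt, so $X_{\xi'}$ is rationally connected by \cite{Zha06}. Theorem \ref{thm:A} is proved.\qed

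\section{Albanese map and fundamental group}\label{s:alb}

Basic holomorphic $1$-forms on $M$ are closed, and $H^1(M,\CC)=H_B^{1,0}\oplus H_B^{0,1}$ \cite[\S7.2]{BG08}. Integration of these forms defines the \emph{Albanese map} from $M$ to the complex torus $\Alb_M:=(H_B^{1,0})^*/H_1(M,\ZZ)$.

\begin{lem}\label{lem:forms}
If $c_1^B(M)$ is nef, a nonzero basic holomorphic $1$-form $\alpha$ on $Y$ has no zero.
\end{lem}

\begin{proof}
If $M$ is irregular, then $b_1(M)=0$ by Theorem \ref{thm:A}(b), and there is no such form. Suppose that $M$ is quasi-regular, with orbit space $(X,\Delta)$. Then $-(K_X+\Delta)$ is nef, and $\alpha$ is an orbifold $1$-form on $X$. Since $X$ has quotient singularities, $\alpha$ is the pullback of a nonzero translation-invariant form on $\Alb_X$.

By Theorem \ref{thm:pairs}(a), the pair $(X,\Delta)$ is locally a product over $\Alb_X$. So near any point of $X$ there is a holomorphic vector field $u$ which is tangent to $\Delta$ and satisfies $\alpha(u)=1$. Outside a subset of codimension two, an orbifold chart has the form $(z_1,z_2,\dots,z_n)\mapsto(z_1^e,z_2,\dots,z_n)$, branched along $\Delta$. The field $u$ lifts to the chart there, and the lift extends by Hartogs' theorem. The identity $\alpha(u)=1$ then shows that $\alpha$ has no zero in the chart. Locally $Y$ maps submersively to such a chart, so $\alpha$ has no zero on $Y$.
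\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(a) If $M$ is quasi-regular, use $\xi$ itself and Theorem \ref{thm:pairs}(b). If $M$ is irregular, use Theorem \ref{thm:A}(d). In that case every finite quasi-\'etale cover of $X$ again carries a klt pair with nef and big anticanonical class. It is rationally connected by \cite{Zha06}, so $Z$ is a point.

(b) By Lemma \ref{lem:forms}, the Albanese map is a submersion. Since $M$ is compact, it is a fibre bundle. The components of its fibres form a finite covering of $\Alb_M$. This covering is trivial, because $H_1(M,\ZZ)\to H_1(\Alb_M,\ZZ)$ is surjective.

(c) By Theorem \ref{thm:A}(b), we may assume that $M$ is quasi-regular. There is a central extension
\[
1\to G\to\pi_1(M)\to\pi_1^{\rm orb}(X,\Delta)\to1,
\]
where $G$ is generated by a general Reeb orbit. By Theorem \ref{thm:pairs}(c), after passing to a finite cover of $M$ we may assume that the last group is $\ZZ^{2q}$, with $q=\dim\Alb_M$. If $G$ is finite, then $\pi_1(M)$ is virtually abelian.

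If $G$ is infinite, the Euler class of the Seifert bundle vanishes on $\pi_2^{\rm orb}(X,\Delta)$. It therefore comes from $H^2(\ZZ^{2q},\RR)$. Its $n$-th power is nonzero, so $q\geqslant n$. By (b), $q=n$ and the fibres of $M\to\Alb_M$ are circles. The torus $\Alb_M$ is then an image of $X$, so it is an abelian variety.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
Let $W$ be a compact Vaisman manifold. By the structure theorem of Ornea--Verbitsky \cite[Remark 8.11, Theorem 8.12]{OV22}, $W$ is biholomorphic to $Y/\ZZ$. Here $Y$ is the cone over a compact Sasakian manifold $M$, and the generator of $\ZZ$ is a dilation composed with a Sasakian automorphism.

The Hermitian form $\omega_W=r^{-2}dd^c(r^2/2)$ descends to $W$. The torus $T$ and the dilations act on $(W,\omega_W)$ by holomorphic isometries, so they generate a relatively compact group. Nefness of $-K_W$ means that, for each $\epsilon>0$, this bundle has a smooth metric of curvature at least $-\epsilon\omega_W$. Average the logarithm of this metric over the closure of the group, and pull it back to $Y$. We obtain a basic weight $\phi$ with $\rho_\phi\geqslant-\epsilon\omega_W$. The forms $\omega_W$ and $\omega$ agree on the contact distribution, so $(2\epsilon,\phi)$ is admissible. Hence $c_1^B(M)$ is nef.

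Let $\alpha\neq0$ be a closed holomorphic $1$-form on $W$. The function $\alpha(\xi)$ is holomorphic, hence constant. On $M$, the form $\alpha\wedge\omega^n=\alpha(\xi)\,\eta\wedge\omega^n$ is exact, so $\alpha(\xi)=0$. Thus $\alpha$ is basic, and it has no zero by Lemma \ref{lem:forms}. The Albanese map of $W$ is therefore a submersion, and in particular it is surjective. Its Stein factorization is a finite \'etale cover of a torus, which is trivial by the universal property.
\end{proof}

\section{Sharpness of Theorem \ref{thm:A}}\label{s:ex}

Irregularity cannot be dropped. Any polarized projective manifold with nef anticanonical bundle, such as an abelian variety or a rational elliptic surface, gives a regular Sasakian manifold with nef $c_1^B$. The next example shows that nefness cannot be weakened to pseudoeffectivity.

\begin{ex}\label{ex:psef}
Let $H$ be an ample line bundle on a K3 surface $Z$. Let $Y$ be the complement of the zero section in $H^{-1}\oplus H^{-1}$, with the Reeb field of weights $(a,b)$ close to $(1,1)$. The two Euler fields and the volume form of $Z$ give an invariant section of $-K_Y$. So $c_1^B$ is represented by an effective divisor for all $(a,b)$.

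For $a=b$ the orbit space is $Z\times\PP^1$, and $c_1^B$ is nef. All the quasi-regular orbit spaces map onto $Z$, so none is rationally connected. By Theorem \ref{thm:A}(d), $c_1^B$ is not nef when $a/b$ is irrational. In particular, nefness is not an open condition at a quasi-regular Reeb field.
\end{ex}

Finally, the conclusion cannot be strengthened to transverse positivity.

\begin{ex}
Let $X$ be the small resolution of the quadric cone $\{x_1x_2=x_3x_4\}\subset\PP^4$ obtained by blowing up the ideal $(x_1,x_3)$. Let $\Gamma$ be its exceptional curve. Then $-K_X$ is the pullback of $\mathcal O(3)$. Let a circle act on $(x_0,\dots,x_4)$ with weights $(0,1,-1,1,-1)$. The section of $-K_X$ given by $x_0^3$ is invariant for the natural action and has no zero on $\Gamma$.

Choose a linearized ample line bundle $H$, and let $Y$ be the complement of the zero section in $H^{-1}$. It has a regular Reeb field $\xi_0$ and an action of a two-dimensional torus. The section above gives a section of $-K_Y$ of weight $0$. For small rational $c>0$, the stable base locus of $-K_X-cH$ is $\Gamma$. This gives finitely many torus eigensections of negative $\xi_0$-weight, whose common zero set is the preimage $Y_\Gamma$ of $\Gamma$.

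Formula \eqref{eq:metric}, applied to powers of all these sections, shows that $c_1^B$ is semipositive for every Reeb field near $\xi_0$, including the irregular ones. The resulting form $\rho$ restricts to zero on the complex surface $Y_\Gamma$. Every other representative is $\rho+dd^cf$ with $f$ basic, and it fails to be transversely positive at a maximum of $f|_{Y_\Gamma}$.
\end{ex}

\end{document}
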